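\documentclass[10pt]{article}
\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THE}{Theorem}
\newtheorem{LEM}{Lemma}
\newtheorem{PRO}{Proposition}
\newtheorem{DEF}{Definition}
\newcommand{\mw}{\textup{mw}}
\newcommand{\hw}{\textup{hw}}
\newcommand{\tw}{\textup{tw}}
\newcommand{\smw}{\textup{smw}}
\newcommand{\val}{\textup{val}}
\title{A Meta-Theorem for Modular-Width and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coloring, Hamiltonian Cycle, Edge Dominating Set and Max-Cut are FPT for treewidth and W[1]-hard for clique-width. Gajarsk\'y, Lampis and Ordyniak recovered the first two for modular-width. They asked whether Edge Dominating Set and Partition into Triangles can also be recovered, and whether their results extend to a meta-theorem.

We answer all three questions positively. Our meta-theorem extends MSO$_1$ optimization by one set of edges, which has prescribed bounded degrees and must decompose into at most a given number of trails. It holds for a common generalization of treewidth and modular-width, for which Coloring is FPT as well. We also show where tractability ends. For modular-width, Max-Cut is W[1]-hard, Partition into $K_r$ is FPT for $r\le3$ and W[1]-hard for every $r\ge4$, and the meta-theorem fails for two sets of edges.
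\end{abstract}

\section{Introduction}

Clique-width extends treewidth to dense graphs, and it retains fixed-parameter tractability for every problem definable in MSO$_1$, the monadic logic of vertex sets~\cite{CMR}. Outside this logic much is lost. The standard examples are \textsc{Graph Coloring}, \textsc{Hamiltonian Cycle}, \textsc{Edge Dominating Set} and \textsc{Max-Cut}, which are W[1]-hard for clique-width~\cite{FGLS10,FGLS14}. The same was recently shown for \textsc{Partition into $K_r$}, for each $r\ge3$~\cite{BK}. We study which of these losses can be avoided on dense graphs, and why.

Gajarsk\'y, Lampis and Ordyniak~\cite{GLO} showed that coloring and Hamiltonicity are FPT for modular-width. They named \textsc{Edge Dominating Set} and \textsc{Partition into Triangles} as the next candidates. They also asked for a meta-theorem, and suggested convexity of the dynamic programming tables as its basis. S\ae ther and Telle~\cite{ST} list \textsc{Max-Cut} as a further open case. To our knowledge these questions have remained unanswered. The closest result is Knop's algorithm for partitioning into induced copies of a prime graph~\cite{Knop}, which does not cover triangles.

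A second line of work generalizes treewidth. All four standard problems are FPT for sm-width~\cite{ST}, and three of them are known to be FPT for $\mathcal R_c$-treewidth with fixed $c$~\cite{EGHK}. Neither parameter generalizes modular-width. Combining treewidth with modules directly does not work: coloring, Hamiltonicity and edge domination are all W[1]-hard for cograph-modular-treewidth~\cite{BJRS}.

Our main result is a meta-theorem (Theorem~\ref{the:meta}). In FPT time, one can optimize over the MSO$_1$-definable vertex labelings for which there is an edge set that has the degrees dictated by the labels and decomposes into at most a given number of trails. This covers Hamiltonicity, partitioning into paths and \textsc{Edge Dominating Set}, together with their variants under arbitrary MSO$_1$ conditions on the vertices used. The theorem holds for a parameter we call \emph{hybrid-width}. It generalizes modular-width, treewidth and sm-width, and it allows these kinds of structure to be mixed in one graph. No decomposition has to be supplied (Theorem~\ref{the:compute}), and \textsc{Graph Coloring} remains FPT (Theorem~\ref{the:col}).

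The meta-theorem does not use convexity, and its tables can be arbitrary. What matters is that the edges between the children of a node can be rerouted so that almost all of them follow a pattern with at most one cycle per component. The tables are then combined by a second dynamic program along this pattern. A related use of acyclic solutions appears in the work of Gutin et al.\ on general factors~\cite{GKSSY}. Convexity does solve \textsc{Partition into Triangles} (Theorem~\ref{the:tri}), where we derive it from the Gallai--Edmonds theorem.

On the negative side, \textsc{Max-Cut} is W[1]-hard for modular-width (Theorem~\ref{the:cut}). So, unless FPT${}={}$W[1], no parameter that generalizes modular-width recovers all four standard problems, while hybrid-width recovers the other three. We also prove hardness of \textsc{Partition into $K_r$} for every $r\ge4$ (Theorem~\ref{the:kr}), and we show that the meta-theorem extends neither to two edge sets nor to cuts made of two bicliques (Theorem~\ref{the:two}). The table lists the results, with new entries in bold.

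\begin{center}
\begin{tabular}{llll}
 & modular-width & hybrid-width & clique-width\\\hline
\textsc{Graph Coloring} & FPT & \textbf{FPT} & W[1]-hard\\
\textsc{Hamiltonian Cycle} & FPT & \textbf{FPT} & W[1]-hard\\
\textsc{Edge Dominating Set} & \textbf{FPT} & \textbf{FPT} & W[1]-hard\\
\textsc{MSO Factor} (meta-theorem) & \textbf{FPT} & \textbf{FPT} & W[1]-hard\\
\textsc{Partition into Triangles} & \textbf{FPT} & open & W[1]-hard\\
\textsc{Partition into $K_r$}, $r\ge4$ & \textbf{W[1]-hard} & \textbf{W[1]-hard} & W[1]-hard\\
\textsc{Max-Cut} & \textbf{W[1]-hard} & \textbf{W[1]-hard} & W[1]-hard
\end{tabular}
\end{center}

\section{Preliminaries}

Graphs are finite, simple and undirected, and $n$ denotes the number of vertices. We write $[a,b]$ for the set of integers from $a$ to $b$. A \emph{biclique} is a complete bipartite graph. A \emph{trail} is an open or closed walk without repeated edges.

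\subsection{Considered Problems}\label{ssec:problems}

\textsc{Max-Cut} asks for a bipartition of the vertices with the most crossing edges. \textsc{Minimum Bisection} asks for a bipartition into equal halves with the fewest. \textsc{Partition into $K_r$} asks whether the vertices can be partitioned into cliques of size $r$. \textsc{Edge Dominating Set} asks for a smallest set of edges whose endpoints form a vertex cover. Our meta-theorem concerns the following problem.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{MSO Factor}\\
\textbf{Input:} A graph $G$, a finite set $\Sigma$ of labels, a map $\delta:\Sigma\to[0,\Delta]$ with $\Delta\ge1$, an MSO$_1$ sentence $\varphi$ about $\Sigma$-labeled graphs, weights $w:V(G)\times\Sigma\to\mathbb Z$, and an integer $\tau$.\\
\textbf{Question:} Minimize $\sum_v w(v,\lambda(v))$ over all $\lambda:V(G)\to\Sigma$ such that $(G,\lambda)\models\varphi$ and there is a set $F\subseteq E(G)$ that has degree $\delta(\lambda(v))$ at each vertex $v$ and is a union of at most $\tau$ edge-disjoint trails.
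\end{minipage}}\medskip

The number $|\varphi|+|\Sigma|+\Delta$ is always part of the parameter, but $\tau$ is not. By Euler's theorem, the least number of trails needed for $F$ is half the number of odd-degree vertices plus the number of nontrivial components with all degrees even. We may therefore assume $\tau\le n$, and $\tau=n$ is no restriction.

Here are some special cases. In each, the label of a vertex is its degree in $F$.
\begin{itemize}
\item A smallest maximal matching is a smallest edge dominating set~\cite{YG}. To find its size, take $\Sigma=\{0,1\}$, let $\varphi$ say that the vertices labeled $1$ form a vertex cover, and minimize their number. Asking for a dominating set instead gives paired domination.
\item Taking $\Sigma=\{2\}$ and $\tau=1$ gives \textsc{Hamiltonian Cycle}. With $\Sigma=\{0,2\}$ we obtain a heaviest cycle whose vertex set has any given MSO$_1$ property.
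\item For $\Sigma=\{0,1,2\}$, minimize the number of vertices labeled $0$, add $\tau$, and take the best $\tau$. This is the least number of paths partitioning $V(G)$.
\item Taking $\Sigma=\{0,r\}$ gives a largest $r$-regular subgraph.
\end{itemize}

\subsection{Parameterized Complexity}\label{ssec:csp}

We refer to~\cite{book} for the basic notions. An instance of \textsc{Binary CSP} has variables over $[0,q-1]$, where $q\ge2$ is given in unary, and $m$ constraints. A constraint is a nonempty list of the allowed pairs of values for two distinct variables. Every variable occurs in a constraint. The problem contains \textsc{Clique} and so is W[1]-hard with parameter $m$.

We will use an arithmetic form of such an instance, its \emph{sum system}. For each variable $u$ there is an unknown $x_u\in[0,q-1]$. For each constraint $e$ on $(u,v)$, with allowed pairs $(a_0,b_0),(a_1,b_1),\dots$, there are unknowns
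\[
y_e\in\{qj\}_j,\qquad z_{e,u}\in\{qj+a_j\}_j,\qquad z_{e,v}\in\{qj+b_j\}_j
\]
and equations $x_u+y_e=z_{e,u}$ and $x_v+y_e=z_{e,v}$. Division by $q$ with remainder shows that the system is solvable exactly when the instance is. There are $2m$ equations and at most $5m$ unknowns, all with values in $[0,q^3]$. Each equation contains one unknown of each of the three \emph{kinds} $x,y,z$, and two unknowns share at most one equation.

\subsection{Modular-Width and Hybrid-Width}

Let $Q$ be a graph on $[1,j]$. The \emph{substitution} $Q(G_1,\dots,G_j)$ is the disjoint union of the $G_i$ together with all edges between $G_i$ and $G_{i'}$ for $ii'\in E(Q)$. The \emph{modular-width} $\mw(G)$ is the least $k\ge2$ such that $G$ is built from single vertices by substitutions with $j\le k$. This differs from~\cite{GLO} only in giving cographs width $2$. An optimal expression can be found in linear time~\cite{TCHP}.

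The \emph{cut} of $A\subseteq V(G)$ consists of the edges with exactly one end in $A$. We call $A$ a \emph{split} if its cut is a possibly empty biclique. We call $A$ \emph{$k$-thin} if its cut has a vertex cover of size at most $k$. By K\H onig's theorem, this means that the cut has no matching with more than $k$ edges.

\begin{DEF}\label{def:hw}
A \emph{$k$-decomposition} of $G$ is a rooted tree with leaf set $V(G)$ such that every node $t$ has at most $k$ children, and the set $V_t$ of leaves below $t$ is a split or is $k$-thin. The \emph{hybrid-width} $\hw(G)$ is the least $k\ge2$ for which $G$ has a $k$-decomposition.
\end{DEF}

The \emph{classes} of $t$ are the maximal subsets of $V_t$ whose vertices have the same neighbors outside $V_t$. There are at most $2^k+k$ of them. Each class of a child lies in a class of its parent. If $V_t\cap V_{t'}=\emptyset$, then a class of $t$ and a class of $t'$ are joined by all possible edges or by none. In the first case we call them \emph{adjacent}. If $V_t$ is a split, at most one of its classes has outside neighbors, and we call it the \emph{active} class.

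\subsection{Logic and Integer Linear Programming}

MSO$_1$ quantifies over vertices and vertex sets, and can test adjacency and unary predicates. The \emph{$r$-type} of a graph with unary predicates is the set of sentences of quantifier rank at most $r$ that it satisfies.

\begin{PRO}[see \cite{CMR,Mak}]\label{pro:types}
For every $r$ and every finite set of unary predicates, the number of $r$-types is computably bounded, and types have finite representations from which their sentences can be decided. The $r$-type of a disjoint union is computable from the $r$-types of the operands. The same holds for a redefinition of the edges and predicates by quantifier-free formulas.
\end{PRO}

\begin{PRO}[\cite{Lenstra}]\label{pro:ilp}
Feasibility of an integer linear program (ILP) is FPT in the number of variables.
\end{PRO}

\section{Hardness for Problems on Modular-Width}

All three reductions of this section take polynomial time and map a \textsc{Binary CSP} instance with $m$ constraints to a graph of modular-width $O(m)$. In the first two, the main task is to store an arbitrary set of integers in a module of constant modular-width.

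\subsection{Max-Cut}

\begin{THE}\label{the:cut}
\textsc{Max-Cut} and \textsc{Minimum Bisection} are W[1]-hard parameterized by modular-width.
\end{THE}

We work with graphs whose vertices have positive integer weights $w_v$. An assignment $\sigma$ of \emph{signs} $\pm1$ to the vertices has \emph{energy} and \emph{charge}
\[
\mathcal E(\sigma)=\sum_{uv\in E}w_uw_v\sigma_u\sigma_v,\qquad \mu(\sigma)=\sum_v w_v\sigma_v.
\]
Replace every $v$ by an independent set of size $w_v$. This does not increase the modular-width. Some maximum cut of the new graph keeps each of these sets on one side, so its size is $\frac12(\sum_{uv\in E}w_uw_v-\min\mathcal E)$. It therefore suffices to prove that minimizing the energy is hard for polynomial weights.

A module $T$ interacts with the rest of the graph through the total charge $\eta$ of its neighbors, which we call the \emph{field}. We put $\Phi_T(\eta)=\min_\sigma(\mathcal E(\sigma)+\eta\,\mu(\sigma))$, where $\sigma$ ranges over the assignments of $T$.

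\begin{LEM}\label{lem:table}
Let $X\subseteq[2,R]$ be a nonempty set of even integers and let $c:X\to[-R,R]$. Put $X^\pm=X\cup(-X)\cup\{0\}$ and $c(0)=0$. In time $R^{O(1)}$ one can construct an integer $C$ and a weighted graph $T$, of modular-width at most $6$ and total weight $R^{O(1)}$, such that
\[
\Phi_T(\eta)=C+\min_{\xi\in X^\pm}\bigl(|\xi|\,c(|\xi|)+\eta\xi\bigr)\qquad\text{for all }\eta\in[-R,R].
\]
\end{LEM}
\begin{proof}
Take the least $d\ge1$ with $2^d\ge|X|$ and put $H=(2d+3)R$. Assign numbers $x_\ell\in X$ to the leaves $\ell$ of a complete binary tree of depth $d$, using every element of $X$. We build a graph for each node of this tree.

The graph of a leaf with number $x$ consists of an edge $uv$ and an isolated vertex $z$, where
\[
w_u=H+c(x),\qquad w_v=x/2,\qquad w_z=H-c(x)+x/2.
\]
At an inner node, substitute the graphs $T_0,T_1$ of the children for the ends of a path:
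\[
T_0-y_0-p_0-p_1-y_1-T_1 .
\]
The four new vertices form a \emph{switch}. The $y_i$ have weight $R$ and the $p_i$ have weight $L$. Finally, $T$ is obtained by substituting the graph $T^*$ of the root into the path $T^*-g-p-p'$, with
\[
w_g=H-dR,\qquad w_p=L,\qquad w_{p'}=L+2^{d+1}H-w_g.
\]
Here $L$ is $R+1$ plus the total weight of the leaf graphs, all the vertices $y_i$, and $g$. The bounds on width and weight are clear.

In a minimizing assignment, each vertex has the sign opposite to the sum of $\eta$ and the charge of its neighbors, whenever this sum is nonzero. By the choice of $L$, every switch has $\sigma_{p_0}=-\sigma_{p_1}$. These two charges cancel at every vertex adjacent to both. It follows in the same way that $\sigma_{y_i}=-\sigma_{p_i}$ and $\sigma_g=-\sigma_p=\sigma_{p'}$. We restrict attention to assignments with these properties, and first assume $\sigma_g=-1$.

Each switch now has two settings, both with charge zero and the same internal energy. Its edges to $g$ and to higher switches contribute nothing. The vertices $g,p,p'$ have constant internal energy and total charge $-2^{d+1}H$. It remains to account for the leaf graphs.

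The graph of leaf $\ell$ is adjacent to $g$ and to $d$ vertices $y_i$. If $j_\ell$ of the latter have sign $+1$, its total field is $\theta_\ell-H$, where $\theta_\ell=\eta+2Rj_\ell$. This field is at most $-2R$, so $u$ and $z$ take the sign $+1$. Writing $x=x_\ell$ and $\theta=\theta_\ell$, the leaf contributes
\begin{align*}
&(\theta-H)\bigl(2H+\tfrac x2\bigr)+\min_{\sigma_v}\tfrac x2\sigma_v\bigl(\theta+c(x)\bigr)\\
&\qquad=2H\theta-2H^2-\tfrac x2\bigl(H+c(x)\bigr)+\min\{0,\,x(\theta+c(x))\}.
\end{align*}
For every setting of the switches, $\sum_\ell j_\ell=d2^{d-1}$. So the terms $2H\theta_\ell$ add up to a constant plus $2^{d+1}H\eta$, and the latter is canceled by the charge of $g,p,p'$. The last minimum is zero if $j_\ell\ge1$. Exactly one leaf has $j_\ell=0$, and the switches can make this any leaf.

The optimum with $\sigma_g=-1$ is thus $C+\min_{x\in X\cup\{0\}}x(c(x)+\eta)$, where $C$ is the sum of the constants above. Reversing all signs gives the optimum with $\sigma_g=+1$, which is the same expression with $-\eta$ in place of $\eta$.
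\end{proof}

The lemma says nothing about fields larger than $R$, and the total weight of $T$ is much larger than $R$. Adjacent gadgets must therefore be built at different scales. Three scales suffice, which keeps the weights polynomial.

\begin{proof}[Proof of Theorem~\ref{the:cut}]
Take a sum system and let $N=q^3$, $D=6N$ and $A=6mD$. Suppose unknown $i$ has domain $S_i$ and occurs in $r_i$ equations. Put $X_i=D-2S_i$ if it is of kind $z$, and $X_i=D+2S_i$ otherwise. Then $X_i\subseteq[4N,8N]$, and each equation takes the form $\xi_i+\xi_j+\xi_l=3D$. Define
\[
c_i(x)=r_ix/2+A-3Dr_i.
\]
Let $Q$ be the graph on the unknowns in which two are adjacent if they share an equation.

Let $R_0=A+40mN+\max_{i,\,x\in X_i}|c_i(x)|$. Going through the three kinds in order, construct $T_i$ and $C_i$ from $X_i,c_i$ by Lemma~\ref{lem:table}. As $R$ use $R_0$ plus the total weight of all gadgets of earlier kinds. Substitute the $T_i$ into $Q$ and add a universal vertex of weight $A$. The resulting graph has polynomial weight and modular-width $O(m)$. By symmetry we may give the universal vertex the sign $-1$.

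We minimize over one gadget at a time, going through the kinds in reverse order. Lemma~\ref{lem:table} replaces $T_i$ by a variable $\xi_i\in X_i^\pm$, which takes over the role of its charge. The lemma applies because the field at $T_i$ comes only from the universal vertex, from variables already introduced, and from gadgets of earlier kinds. Hence the minimum energy is $\sum_iC_i$ plus the minimum of
\begin{align*}
&\sum_i\bigl(|\xi_i|c_i(|\xi_i|)-A\xi_i\bigr)+\sum_{ij\in E(Q)}\xi_i\xi_j\\
&\qquad=-9mD^2+\frac12\sum_{\text{equations}}(\xi_i+\xi_j+\xi_l-3D)^2+\sum_i(A-3Dr_i)(|\xi_i|-\xi_i).
\end{align*}
Both sums on the right are nonnegative, and a solution of the system makes both vanish. Conversely, suppose the first sum vanishes. Then every $\xi_i$ is positive, since two variables add up to at most $16N<3D$. So $\xi_i\in X_i$ for all $i$, and we have a solution. The system is thus solvable if and only if the minimum energy is $\sum_iC_i-9mD^2$.

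For \textsc{Minimum Bisection}, add $n$ isolated vertices to an $n$-vertex \textsc{Max-Cut} instance and take the complement. The modular-width is unchanged, and the minimum bisection is $n^2$ minus the original maximum cut.
\end{proof}

\subsection{Partitioning into Cliques}

\begin{THE}\label{the:kr}
For every $r\ge4$, \textsc{Partition into $K_r$} is W[1]-hard parameterized by modular-width.
\end{THE}

An \emph{$r$-tiling} is a partition of the vertices into cliques of size at most $r$, called \emph{pieces}. In a $4$-tiling, let a piece of size $j$ cost $\kappa(j)$, where
\[
\kappa(1)=\kappa(2)=4,\qquad\kappa(3)=1,\qquad\kappa(4)=0.
\]
Fix a power of two $N\ge2$. A graph \emph{represents} $S\subseteq[0,N]$ if its cheapest $4$-tilings have cost $8N$ and no singletons, and the set of their numbers of two-vertex pieces is $\{2s:s\in S\}$. A cheapest tiling with $2s$ such pieces has $8(N-s)$ triangles.

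\begin{LEM}\label{lem:system}
Consider linear equations with integer coefficients in unknowns $x_i\in[0,N]$. Some unknowns are restricted to sets $S_i$, represented by given graphs $M_i$. Let $\ell$ be the number of unknowns and equations plus the sum of the absolute values of the coefficients, excluding right-hand sides. In polynomial time one can construct
\begin{enumerate}
\item[(a)] a graph that has a partition into copies of $K_4$ exactly when the system is solvable;
\item[(b)] if the system is solvable, a graph representing the set of values of $x_1$ in its solutions.
\end{enumerate}
Each arises by substituting the $M_i$, at most once each, and independent sets of total size $O(\ell N)$ into a graph with $O(\ell)$ vertices.
\end{LEM}
\begin{proof}
We call the independent sets \emph{bins}. Each bin $A$ has a size and a \emph{price} $\omega(A)$, and the price is used only in the analysis. A \emph{block} is a designated set of four pairwise adjacent bins whose prices exceed $-1$ and add up to zero. Each unknown $x$ has a list of \emph{terms}, located at bins. A positive term is meant to use up $x$ vertices of its bin, and a negative term $N-x$ vertices.

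\emph{Initial bins.} For an equation $\sum_ia_ix_i=b$, create a bin of price $0$ and size $4(b+N\sum_{a_i<0}|a_i|)$. Place in it $4|a_i|$ terms of $x_i$, with the sign of $a_i$. If the size is outside $[0,4N\sum_i|a_i|]$, the system is unsolvable and we output a single vertex.

For a restricted $x_i$, create bins $U,W,W'$ adjacent to $M_i$, and make $W$ adjacent to $W'$. The bin $U$ has size $8N$, price $-\frac15$ and eight positive terms of $x_i$. Each of $W,W'$ has size $2N$, price $-\frac25$ and two negative terms of $x_i$.

For (b) only, create two adjacent bins $P,P'$, each with size $2N$, price $2$ and two negative terms of $x_1$. Also create three pairwise adjacent bins $T,T',T''$, each with size $8N$, price $\frac13$ and eight positive terms of $x_1$.

For each unknown, the signed number of its terms is now divisible by four, and the signed sum of the prices of their bins is zero.

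\emph{Realizing the terms.} To \emph{expand} a term at $A$, create three bins of size $N$ and price $-\omega(A)/3$ that form a block with $A$. Then replace the term by one term of the opposite sign at each new bin. This preserves both properties just noted. Expand every initial negative term. Expand every initial positive term, and then the three terms it produces.

An unknown that has any terms now has only positive ones, at distinct bins $A_1,\dots,A_p$, where $4\mid p$. Their prices add up to zero and have absolute value at most $\frac23$. We can order them so that all partial sums $\rho_j$ satisfy $|\rho_j|\le\frac23$, by always choosing a price that does not have the sign of the current sum.

We connect these bins by a ring, in the manner of the classical reduction for three-dimensional matching~\cite{GJ}. For $j$ modulo $p$, create bins $R_j,B_j,B'_j,C_j$ of size $N$, with prices $\rho_j,-\rho_j/2,-\rho_j/2,0$. Add edges to form the blocks
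\[
\{R_{j-1},A_j,B_j,B'_j\}\quad\text{and}\quad\{B_j,B'_j,R_j,C_j\},
\]
and divide $C_1,\dots,C_p$ into $p/4$ further blocks. This completes the graph.

\emph{A lower bound on the cost.} The neighbors of $B_j$ other than $B'_j$ induce just the two edges $R_{j-1}A_j$ and $R_jC_j$. Apart from $B$- and $B'$-bins, $R_j$ sees only the nonadjacent bins $C_j$ and $A_{j+1}$. Blocks created by expansion are attached at a single bin. Hence every clique lies in a block, in some $M_i\cup U$ or $M_i\cup W\cup W'$, in $P\cup P'$, or in $T\cup T'\cup T''$.

Let the price of a piece $K$ be the sum of the prices of the bins it meets, plus $\frac15\kappa(|K\cap M_i|)$ if it meets $M_i$. We claim that the price is at most the cost, with equality precisely for the following \emph{tight} pieces:
\begin{itemize}
\item one vertex from each bin of a block;
\item four vertices of $M_i$; three of $M_i$ and one of $U$; two of $M_i$ and one of each of $W,W'$;
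\item one vertex from each of $P,P'$, or from each of $T,T',T''$.
\end{itemize}
Indeed, $j<4$ bins of a block have total price below $4-j\le\kappa(j)$. A piece of at most three vertices in $M_i\cup U\cup W\cup W'$ has price at most $\frac45$. A triangle of $M_i$ with a vertex of $W$ or $W'$ has price $-\frac15$. The other cases are immediate.

A $4$-tiling induces a $4$-tiling of each $M_i$. Summing prices, its cost is at least
\[
\Gamma=\sum_{\text{bins }A}|A|\,\omega(A)+\sum_{\text{restricted }x_i}\tfrac{8N}{5}.
\]
Equality holds exactly when all pieces are tight and the induced tilings are cheapest.

\emph{The case of equality.} Let $\alpha_j$ and $\beta_j$ count the pieces in the two ring blocks with index $j$. Then $\alpha_j+\beta_j=N=\beta_j+\alpha_{j+1}$, so all $\alpha_j$ equal one number $x\in[0,N]$. Every such $x$ is possible, with $x$ pieces in each block of $C$-bins. Undoing the expansions shows that each initial term uses up $x$ or $N-x$ vertices, as intended.

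The bin of an equation is then covered exactly when the equation holds. For a restricted $x_i$, there remain $2x_i$ vertices in each of $W,W'$ and $8(N-x_i)$ in $U$. Tight pieces extending a cheapest tiling of $M_i$ can cover them exactly when $x_i\in S_i$. Thus tilings of cost $\Gamma$ yield solutions, and every solution arises in this way.

In (a) all tight pieces have four vertices. If $\Gamma\ne0$, the system is therefore unsolvable and we output a single vertex. If $\Gamma=0$, the graph is as required. In (b), a tiling of cost $\Gamma$ has $2x_1$ two-vertex pieces, $8(N-x_1)$ triangles and no singletons. So $\Gamma=8N$, and the graph represents the required set.
\end{proof}

\begin{LEM}\label{lem:sets}
Every nonempty $S\subseteq[0,N]$ is represented by a graph of modular-width $O(1)$, which can be constructed in time $N^{O(1)}$.
\end{LEM}
\begin{proof}
We apply Lemma~\ref{lem:system}(b) repeatedly, with $\ell=O(1)$. The equation $x+x'=1$ gives $\{0,1\}$. The equation $x=2y$ turns $\{0,a\}$ into $\{0,2a\}$, so we obtain $\{0,N\}$. From sets $Y,Y'$ and for $a\le N$, the equations $x=y+y'+b$ and $x+x'=a$ give $(Y+Y'+b)\cap[0,a]$. Now
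\[
\{0,a-1\}=(\{0,a\}+\{0,1\}-1)\cap[0,a-1]
\]
yields every set $\{0,a\}$ with $0\le a\le N$, using $O(N^2)$ vertices. If $0\in Y$ and $\max Y<a$, then $Y\cup\{a\}=(Y+\{0,a\})\cap[0,a]$. So we can build $S-\min S$ element by element and then shift it. In total we use $O(N^3)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:kr}]
Take a sum system, and let $N$ be the least power of two with $N\ge q^3$. Represent the domains by Lemma~\ref{lem:sets} and apply Lemma~\ref{lem:system}(a). This proves the case $r=4$.

For $r>4$, we may assume that the order $n$ of this graph is divisible by four. Join it completely with $r-4$ independent sets of size $n/4$, which are also joined to one another. A partition into copies of $K_r$ has $n/4$ cliques, so each takes exactly one vertex from each new set. The two instances are therefore equivalent.
\end{proof}

\subsection{Two Matchings}

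The next theorem rules out two natural extensions of our meta-theorem.

\begin{THE}\label{the:two}
Even for $\Delta=1$ and $\tau=n$, the following are W[1]-hard:
\begin{enumerate}
\item[(a)] the version of \textsc{MSO Factor} with two maps $\delta_1,\delta_2$ and two edge sets $F_1,F_2$, parameterized by modular-width;
\item[(b)] \textsc{MSO Factor} parameterized by $k$, given a tree as in Definition~\ref{def:hw} in which every cut is instead a union of at most two bicliques.
\end{enumerate}
\end{THE}
\begin{proof}
Take a \textsc{Binary CSP} instance. By subdividing each constraint with an equality constraint, we may assume that the variables have two \emph{sides}, $1$ and $2$, and that every constraint joins the two sides. Following Behrend~\cite{Behrend}, let $h(a)=a+mqa^2$, and put $H=h(q-1)$. For $r\le m$ and values in $[0,q-1]$, the equation $\sum_{j=1}^rh(a_j)=rh(a)$ implies $\sum a_j=ra$ and $\sum a_j^2=ra^2$. Hence it holds only if all $a_j$ equal $a$.

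For a constraint on $(u,v)$, with $u$ on side $1$, create a forest with one star per allowed pair $(a,b)$. This star has $h(a)$ leaves of side $1$ and $h(b)$ leaves of side $2$. For a variable $u$ in $r$ constraints, create a forest with one star per value $a$, having $r(H-h(a))$ leaves. Also create an independent set $I_u$ of size $rH$. These leaves and the vertices of $I_u$ belong to the side of $u$, and centers belong to no side. Join $I_u$ to the forest of $u$ and to the forests of its constraints. The modular-width is $O(m)$.

A label names the forest or set containing the vertex, gives its side, and says whether it is \emph{selected}. Weights $0$ and $1$ ensure that the first two entries are correct in labelings of weight zero. The sentence $\varphi$ says that each $I_u$ is selected, and that the selected part of each forest is one of its components. Let $\delta_i$ be $1$ on the selected vertices of side $i$ and $0$ elsewhere.

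The selected vertices of side $i$ induce disjoint bicliques, one for each variable $u$ of that side. The biclique of $u$ has a perfect matching exactly when it is balanced. By the property of $h$, this means that the selected stars agree on the value of $u$. This proves (a).

For (b), delete the edges from $I_u$ to vertices not on its side, and use the single map $\delta_1+\delta_2$. The children of the root are the forests and the sets $I_u$. Build each forest one star at a time, each star from its center and its sets of twin leaves, and each set of twins one vertex at a time. Every cut is a union of at most two bicliques.
\end{proof}

\section{Hybrid-Width and Other Parameters}

We now place hybrid-width among the known parameters and show how to find decompositions. The \emph{mm-width} is the least $k$ for which there is a binary tree as in Definition~\ref{def:hw} with all sets $k$-thin. It lies between $(\tw(G)+1)/3$ and $\tw(G)+1$, where $\tw$ denotes treewidth~\cite{Vat}. The \emph{sm-width} $\smw(G)$ is defined in the same way, except that splits are also allowed~\cite{ST}.

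\begin{THE}
Every graph satisfies $\hw(G)\le\mw(G)$ and $\hw(G)\le\max\{2,\smw(G)\}\le\tw(G)+2$. Every class of bounded hybrid-width has bounded clique-width.
\end{THE}
\begin{proof}
In the parse tree of a substitution expression, every $V_t$ is a split. The bounds involving sm-width follow from the definitions and the bound on mm-width. For the last statement, refine a $k$-decomposition to a binary tree. Each new set is a union of at most $k$ old ones, so the adjacency matrix of its cut has rank at most $k^2$ over $\mathrm{GF}(2)$. This bounds the rank-width, and hence the clique-width~\cite{OS}.
\end{proof}

Since sm-width and modular-width are incomparable~\cite{ST}, hybrid-width is strictly more general than either. The next proof adapts the treatment of heavy vertices in~\cite{ST} to trees of large degree.

\begin{THE}\label{the:compute}
Given a graph of hybrid-width $k$, an $O(k^7)$-decomposition can be computed in time $f(k)n^{O(1)}$.
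\end{THE}
\begin{proof}
Unions of components are splits, and hybrid-width does not increase on induced subgraphs. So let $G$ be connected. A split decomposition, computable in polynomial time~\cite{Cun}, gives an unrooted tree with leaf set $V(G)$ in which each edge separates a split from its complement. Moreover, if a node has degree at least four and its branches have leaf sets $V_u$, then every split of $G$, or its complement, lies within one $V_u$~\cite[Section~3]{ST}. We refine each such node separately.

Let $N_u$ be the set of vertices of $V_u$ with neighbors outside $V_u$, and choose a \emph{representative} in each $N_u$. The edges between $V_u$ and $V_v$ are either absent or form the biclique on $N_u,N_v$. Let $P$ be the graph on the indices $u$ that records these bicliques. It is isomorphic to the graph induced by the representatives. Put $K=k(k+1)$, and call $u$ \emph{heavy} if $|N_u|>K$ and \emph{light} otherwise. We claim that
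\begin{enumerate}
\item[(i)] $\tw(P)<3k^2$;
\item[(ii)] every heavy vertex has degree at most $K$ in $P$;
\item[(iii)] every component of the graph induced by the heavy vertices has at most $k+1$ vertices.
\end{enumerate}

Fix a $k$-decomposition $T$ of $G$. Each of its cuts is $k$-thin or has at most one representative on one side. Restricting $T$ to the representatives and making it binary shows that $P$ has mm-width at most $k^2$. This gives (i).

Now let $u$ be heavy. For each edge of $T$ we designate a \emph{small} side. For a split, take a side contained in some $V_v$. Otherwise, choose a side with more than $k$ vertices of $N_u$ and take the other one. Direct each edge away from its small side, and consider a node with no outgoing edge. Its branches, together with the node itself if it is a leaf, cover $V(G)$ by at most $k+1$ sets. Each of them lies within one $V_v$ or is the small side of a $k$-thin cut that is not a split.

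A set of the second sort contains at most $k$ representatives of neighbors of $u$, since its cut has no matching of size $k+1$. A set of the first sort contains at most one. This gives (ii).

For (iii), let $Y$ be the heavy component containing $u$, and assume $|Y|\ge2$. Consider a set $S$ of the second sort. If $N_v$ has more than $k$ vertices outside $S$ and $v'$ is a heavy neighbor of $v$, then $|N_{v'}\cap S|\le k$. Hence $N_{v'}$ also has more than $k$ vertices outside $S$. Starting from $u$, we get $|N_v\cap S|\le k$ for all $v\in Y$. So the sets of the second sort cannot cover any such $N_v$, and each $v\in Y$ needs its own set of the first sort. This gives (iii).

Contract the heavy components of $P$ and compute a tree decomposition of width less than $3k^2$~\cite{Bod}. Attach each vertex as a leaf to a bag containing it, duplicate bags to make the tree subcubic, and prune unused branches. Every cut of the resulting tree is covered by a bag. Now expand each contracted leaf into a node with at most $k+1$ leaves, and use this tree in place of the original node.

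The cuts at its leaves are the splits $V_u$. Every other cut of $P$ has a vertex cover of size at most $3k^2(k+1)$ and contains no edge between heavy vertices. Replace each heavy vertex of the cover by its light neighbors, and then each light vertex $v$ by $N_v$. This gives a vertex cover of the corresponding cut of $G$, of size at most $3k^2(k+1)K^2=O(k^7)$. Rooting the final tree gives the decomposition.

The construction uses only (i)--(iii), which can be tested. As $k$ is unknown, we use the least value for which they hold at all nodes.
\end{proof}

\section{Algorithms on Hybrid-Width and Modular-Width}

Our algorithms process a decomposition from the leaves to the root and store a record at each node. Records have polynomial size for fixed parameters, but combining those of $k$ children directly would take time $n^{\Omega(k)}$. Each subsection avoids this in a different way. By Theorem~\ref{the:compute}, in the first two we may assume that a $k$-decomposition is given.

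\subsection{The Meta-Theorem}

\begin{THE}\label{the:meta}
\textsc{MSO Factor} can be solved in time $f(\hw(G),|\varphi|,|\Sigma|,\Delta)\cdot L^{O(1)}$, where $L$ is the input length, $f$ is computable and the exponent is an absolute constant. In particular, \textsc{Edge Dominating Set}, \textsc{Hamiltonian Cycle} and \textsc{Partitioning into Paths} are FPT parameterized by hybrid-width, and hence by modular-width.
\end{THE}

We first show that a partial edge set can be summarized by its number of loose ends, a counter for trails, and a bounded amount of other data. We then show how to combine these summaries.

A \emph{demand graph} $D$ is a graph in which each vertex has a \emph{demand} in $[1,\Delta]$ and the vertices are partitioned into \emph{groups}. Some groups are \emph{marked}, and every unmarked group has even total demand. A group stands for a connected part of $F$ that has already been chosen, and a mark records that this part contains a vertex of odd degree.

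A \emph{factor} is an edge set whose degrees equal the demands. The \emph{clusters} of an edge set arise by merging groups along its edges. A cluster is marked if it contains a marked group. Let $\val(D)$ be the least number of unmarked clusters in a factor, or $\infty$ if there is no factor.

For a labeling $\lambda$, let $D_\lambda$ be the subgraph of $G$ induced by the vertices with $\delta(\lambda(v))>0$, with these numbers as demands. Its groups are singletons, marked when the demand is odd. By Section~\ref{ssec:problems}, the required set $F$ exists if and only if
\begin{equation}\label{eq:trails}
|\{v:\delta(\lambda(v))\text{ is odd}\}|+2\val(D_\lambda)\le2\tau .
\end{equation}

A \emph{port} is an independent set that is a union of groups and whose vertices all have the same neighborhood.

\begin{LEM}\label{lem:port}
Let $D'$ arise from $D$ by replacing a port $A$ with a port $A'$ that has the same neighborhood and the same total demand $d\ge2\Delta^2$. Suppose that $A'$ contains a marked group exactly when $A$ does. Then $\val(D')=\val(D)$.
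\end{LEM}
\begin{proof}
By symmetry it suffices to turn a factor $F$ of $D$ into an equally good factor of $D'$. Keep the edges of $F$ that avoid $A$. This leaves a total demand of $d$ on the neighbors of $A'$. Meet all remaining demands by a bipartite multigraph between $A'$ and these neighbors.

Suppose an edge $uv$ of this multigraph is repeated, where $u\in A'$. At most $2\Delta(\Delta-1)<d$ of its edges $u'v'$, with $u'\in A'$, have $u'$ joined to $v$ or $v'$ joined to $u$ in the multigraph. Choose any other edge $u'v'$, and replace $uv,u'v'$ by $uv',u'v$. This reduces the number of repetitions. So the kept edges extend to a factor of $D'$. Let $F'$ be such an extension with the fewest clusters.

Suppose two clusters of $F'$ meet $A'$, and the first is unmarked. Take edges $uv$ in the first and $u'v'$ in the second, with $u,u'\in A'$. After contracting the groups, the first cluster is a connected multigraph with all degrees even, so $uv$ is not a bridge. Replacing $uv,u'v'$ by $uv',u'v$ therefore merges the two clusters. It creates no repeated edge, which contradicts the choice of $F'$.

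Hence either all clusters meeting $A'$ are marked, or there is just one and it is unmarked. The clusters of $F'$ that avoid $A'$ are exactly the clusters of $F$ that avoid $A$. In the first case we are done. In the second, all marked groups of $D$ lie in these common clusters, so $F$ also has an unmarked cluster meeting $A$.
\end{proof}

Put $C=2\Delta^2+k\Delta$. A \emph{state} of a node $t$ is an edgeless demand graph whose vertices are \emph{tagged} with classes of $t$, taken up to isomorphism. We allow two sorts of states.
\begin{itemize}
\item A \emph{small} state has total demand less than $C$.
\item A \emph{large} state exists only if $V_t$ is a split. It is a single group, marked or not, of at least $C$ vertices of demand one, all tagged with the active class.
\end{itemize}
The number of small states is bounded in terms of $k$ and $\Delta$. Given $\lambda$, the state of a leaf $v$ is the restriction of $D_\lambda$ to $v$, which may be empty.

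The \emph{assembly} of states of nodes with disjoint leaf sets is their disjoint union, in which vertices from different states are joined if their tags are adjacent. A \emph{transition} at an inner node $t$ takes the assembly $B$ of states of its children and chooses a set $F_B\subseteq E(B)$ whose degrees do not exceed the demands. It then forms a \emph{remainder} $\rho$ as follows. Subtract the degrees from the demands, make the clusters of $F_B$ the new groups, and delete all edges and all vertices of demand zero. Finally, replace each tag by the class of $t$ containing it. The \emph{cost} of the transition is the number of unmarked clusters that disappear.

If $\rho$ has total demand less than $C$, it is the state of $t$. Otherwise, the transition is allowed only if $V_t$ is a split and all tags of $\rho$ are the active class. The state of $t$ is then the large state with the same total demand, marked if $\rho$ has a marked group.

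A \emph{run} chooses a transition at every inner node. By induction, in any state of a run the vertices tagged with a class $K$ have total demand at most $\Delta|K|$.

\begin{LEM}\label{lem:runs}
The value $\val(D_\lambda)$ is the least total cost of a run for $\lambda$ whose state at the root is empty.
\end{LEM}
\begin{proof}
Process the inner nodes from the bottom up, regarding the leaves as already processed. At each moment, let $D$ be the assembly of the states of the maximal processed nodes. Initially $D=D_\lambda$. At the end $D$ has no edges, so its value is $0$ if it is empty and $\infty$ otherwise.

Consider a choice of $F_B$ at $t$, of cost $e$. Let $D_\rho$ be the assembly with $\rho$ in place of the states of the children. Factors of $D_\rho$ correspond to the factors of $D$ that agree with $F_B$ inside $B$, and they have exactly $e$ fewer unmarked clusters. If the transition is allowed and $D'$ is the next assembly, then $\val(D')=\val(D_\rho)$ by Lemma~\ref{lem:port}. Thus $\val(D)\le e+\val(D')$.

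If $\val(D)$ is finite, take $F_B$ from an optimal factor. This gives equality, provided the transition is allowed. If $V_t$ is a split, it is allowed, because every vertex of $\rho$ has a neighbor outside $B$. Otherwise, let $Z$ be a vertex cover of the cut of $V_t$, with $|Z|\le k$. Each factor edge leaving $B$ joins vertices whose tags are adjacent across this cut. One of these two classes must be contained in $Z$. The classes of the maximal processed nodes are disjoint, so at most $\Delta|Z|<C$ factor edges leave $B$. Hence $\rho$ is small.
\end{proof}

The next lemma is a version of a familiar fact about basic solutions of transportation problems. A \emph{pseudoforest} is a graph with at most one cycle in each component. The \emph{support} of a multigraph is the set of pairs with positive multiplicity.

\begin{LEM}\label{lem:forest}
Let $y$ be a loopless multigraph with even multiplicities. There is a multigraph $y'$ with the same degrees whose support is a pseudoforest contained in the support of $y$.
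\end{LEM}
\begin{proof}
Let $y'$ be a vertex of the polytope of nonnegative real multiplicities on the support of $y$ with the given degrees. The incidence vectors of the edges in its support are linearly independent. So each component has at most one cycle, and that cycle is odd. Removing leaves one by one shows that the edges outside the cycles have even integer values. The degrees left on a cycle are therefore even. The value of a cycle edge is half an alternating sum of these degrees, and hence an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:meta}]
Let $r$ be the quantifier rank of $\varphi$. The \emph{type} of a labeling of $V_t$ is the $r$-type of $G[V_t]$ with predicates for the labels and for the classes of $t$. Both the edges between different children and the classes of $t$ are determined by the classes of the children. So Proposition~\ref{pro:types} computes the type at $t$ from the types at its children.

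The \emph{count} of a labeling of $V_t$ and a run below $t$ is the number of vertices of $V_t$ with odd $\delta(\lambda(v))$ plus twice the cost of the run. The record of $t$ has an entry for each type, each state of total demand at most $\Delta n$, and each count in $[0,2\tau]$. The entry is the least weight of a labeling of $V_t$ of this type that has a run with this final state and count. By~\eqref{eq:trails} and Lemma~\ref{lem:runs}, the answer can be read from the record of the root. Records of leaves are immediate.

Let $t$ be an inner node. For each child, fix a type and either a small state or the mark status of a large state, leaving the size of a large state open. Also decide whether the state of $t$ is to be small or large. The number of these choices is bounded in the parameters.

Introduce a \emph{terminal} for each vertex of a small child state, a \emph{big} terminal for each large child state, and an extra terminal $*$. The terminal $*$ is big if the state of $t$ is to be large. A transition defines a loopless multigraph $z$ on the terminals. The multiplicity of $uv$ counts the edges of $F_B$ between $u$ and $v$, and the multiplicity of $u*$ is the demand remaining at $u$. The degree of a big child terminal is then the size of that child's state.

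Conversely, a multigraph $z$ comes from some choice of sizes and of $F_B$ if it meets three conditions:
\begin{itemize}
\item its edges avoiding $*$ join terminals of different children with adjacent tags, and have multiplicity one when neither end is big;
\item each vertex of a small child state has degree equal to its demand;
\item the degree of each big child terminal is a possible size of its state.
\end{itemize}
No repeated edge arises at a big terminal, because its vertices have demand one.

Whether the transition is allowed, its cost, and the resulting state depend only on the support of $z$, the degree of $*$, and the multiplicities of the pairs that have an end which is not big. Indeed, the support determines the clusters and which of them survive. If $*$ is not big, the multiplicities at $*$ then determine $\rho$. If $*$ is big, we need only the tags, marks and total demand of $\rho$. The entries used in the children's records depend only on the degrees of $z$ and the children's counts.

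Write $z=z_0+y$, where $z_0$ has the same support as $z$ and agrees with $z$ except on pairs of big terminals. On such pairs in the support, $z_0$ has multiplicity $1$ or $2$, chosen so that $y$ is even. Replacing $y$ by the multigraph $y'$ of Lemma~\ref{lem:forest} preserves all the data listed in the previous paragraph. We may therefore enumerate $z_0$, whose multiplicities are below $C$, and a pseudoforest $Y$ on the big terminals within its support, and then add further edges only along $Y$. Again the number of choices is bounded in the parameters.

It remains to choose the multiplicities on $Y$ and the children's counts. For each degree of $*$ and each sum of counts, we must minimize the sum of the children's entries. Fix the degree of $*$. In each component of $Y$ that has a cycle, try all multiplicities in $[0,\Delta n]$ for one cycle edge. The other edges of the component form a tree, which we root.

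For each terminal, compute the best total entry of its subtree as a function of the multiplicity on its parent edge and the total count in the subtree. To do so, add its subtrees one at a time, keeping only the sum of the multiplicities on their parent edges and the sum of their counts. Then look up the terminal's own entry or, for $*$, check its degree. Each component is solved separately. Finally, combine the components and the children with small states one at a time, keeping only the sum of the counts, and add twice the cost of the transition to the count.

All these tables have at most two indices, each of range $O(\Delta n)$. The exponent of the running time is therefore an absolute constant.
\end{proof}

\subsection{Coloring}

\begin{THE}\label{the:col}
\textsc{Graph Coloring} is FPT parameterized by hybrid-width.
\end{THE}

Here a bounded number of partial solutions per node suffices, much as for sm-width~\cite{ST}, and we combine them with an ILP. Fix a number $q\le n$ of colors. All colorings below are proper $q$-colorings. In a coloring of $G[V_t]$, the \emph{profile} of a color is the set of classes of $t$ on which it appears. The \emph{census} lists the number of colors of each profile, and the \emph{signature} is the census with its entries truncated at $k$.

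\begin{LEM}\label{lem:recolor}
Let $\psi$ color $G$ and let $\psi'$ color $G[V_t]$. Suppose that $V_t$ is a split and $\psi'$ uses no more colors than $\psi$ on the active class, or that $V_t$ is $k$-thin and both have the same signature at $t$. Then, after permuting its colors, $\psi'$ can replace $\psi$ on $V_t$.
\end{LEM}
\begin{proof}
For a split, map the colors of $\psi'$ on the active class into those of $\psi$ on that class.

In the other case, let $Z$ be a minimum vertex cover of the cut. By minimality, $Z\cap V_t$ is a union of classes. Since $|\psi(Z)|\le k$, we can permute $\psi'$ so that every color of $\psi(Z)$ has the same profile in both colorings. A profile containing a class within $Z$ occurs at most $k$ times, and hence equally often in both colorings. So $\psi'(Z\cap V_t)\subseteq\psi(Z)$.

Suppose $\psi'(u)=\psi(v)$ for an edge $uv$ of the cut with $u\in V_t$. One end lies in $Z$, so this color belongs to $\psi(Z)$. Then $\psi$ also uses it on the class of $u$, all of which is adjacent to $v$. This is a contradiction.
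\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:col}]
The record of $t$ is a list of censuses of colorings of $G[V_t]$. A leaf has a single census. At an inner node, go through all choices of one census per child. Introduce a nonnegative integer variable for each tuple of profiles, one per child, that contains no two adjacent classes from different children. Require the marginals of these variables to be the chosen censuses.

The solutions describe exactly the ways to permute and combine the children's colorings. The resulting census at $t$ is a linear function of the variables, and the number of variables is bounded in $k$. So Proposition~\ref{pro:ilp} lets us select the following. If $V_t$ is a split, we keep one resulting census with the fewest colors on the active class. Otherwise we keep one for each attainable signature.

By induction and Lemma~\ref{lem:recolor}, every coloring of $G$ can be changed within $V_t$ so that its census is in the record of $t$: first change it within each child, and then apply the lemma at $t$. Hence $G$ is $q$-colorable exactly when the record of the root is nonempty.
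\end{proof}

\subsection{Partitioning into Triangles}

\begin{THE}\label{the:tri}
\textsc{Partition into Triangles} is FPT parameterized by modular-width.
\end{THE}

In this subsection a tiling is a $3$-tiling. The record of a graph is $(n,\nu,\pi,\beta)$, where $\nu$ is its matching number, $\pi$ is the least number of pieces in a tiling, and $\beta$ is the least number of singletons in a tiling. Like $\nu$, the number $\beta$ can be computed in polynomial time on all graphs~\cite{CHP,HK}. The following lemma supplies the convexity we need. Its proof builds on the matching arguments of those two papers.

\begin{LEM}\label{lem:convex}
For $p\in[\pi,n]$, the least number of singletons in a tiling with exactly $p$ pieces is
\[
h(p)=\max\{\beta,\ p-\nu,\ 2p-n\}.
\]
\end{LEM}
\begin{proof}
All three terms are lower bounds: there are at most $\nu$ pieces other than singletons, and each has at least two vertices.

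We first find a tiling with $\pi$ pieces and $\beta$ singletons. Among the tilings of $G$ with $\pi$ pieces, take one with the least number $b$ of singletons. Let $H$ be $G$ without the vertices of its triangles. The two-vertex pieces form a maximum matching of $H$, and any other maximum matching gives an equally good tiling. Let $D$ be the set of vertices missed by some maximum matching of $H$, and let $A=N_H(D)\setminus D$. By the Gallai--Edmonds theorem~\cite{LP}, $H[D]$ has $|A|+b$ components, all odd. Moreover, every maximum matching matches all but one vertex of each component within that component.

No vertex of $D$ is adjacent to a triangle of the tiling. Otherwise we could make it a singleton, and replace it and the triangle by two edges. So the components of $H[D]$ are components of $G-A$. None of them has a tiling without singletons. Indeed, such a tiling of a component $K$ has at most $(|K|-1)/2$ pieces, whereas a maximum matching that misses a vertex of $K$ tiles it with $(|K|+1)/2$ pieces. This would contradict the minimality of $\pi$.

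In any tiling of $G$, at most $|A|$ pieces meet $A$, and each meets at most one of these components. At least $b$ components are therefore tiled on their own, and each contains a singleton. Thus $b=\beta$.

Next, consider a tiling with $\beta$ singletons and fewer than $\nu$ other pieces. Taking one edge from each of those pieces gives a matching that is not maximum. Each triangle is an odd cycle that contains one matching edge and meets no other. By Edmonds' cycle shrinking lemma~\cite{LP}, the matching is still not maximum after all triangles are contracted. So there is an augmenting path between two distinct odd pieces whose inner vertices lie in two-vertex pieces. Augment along it. A triangle at an end loses a vertex and becomes an edge. We gain one piece that is not a singleton and create no singleton, so there are still exactly $\beta$ singletons.

This attains the first term of $h$ for all $p\le\nu+\beta$. From there, breaking the triangles one at a time into an edge and a singleton attains $p-\nu$. When no triangle is left, breaking the edges attains $2p-n$.
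\end{proof}

Not every pair $(p,b)$ with $b>h(p)$ comes from a tiling. The next lemma shows that an ILP may admit these pairs nonetheless.

\begin{LEM}\label{lem:triilp}
Given $Q$ and the records of $G_1,\dots,G_k$, one can decide in FPT time, with parameter $k$, whether $Q(G_1,\dots,G_k)$ has a partition into triangles.
\end{LEM}
\begin{proof}
We use $O(k^3)$ nonnegative integer variables. The variable $t_i$ counts the triangles inside $G_i$. For $ij\in E(Q)$, the variable $y_{ij}$ counts those with two vertices in $G_i$ and one in $G_j$. For each triangle $S$ of $Q$, the variable $z_S$ counts those with one vertex in each of the three corresponding graphs. Put
\[
a_i=\sum_jy_{ij},\qquad b_i=\sum_jy_{ji}+\sum_{S\ni i}z_S,\qquad p_i=t_i+a_i+b_i,
\]
and impose
\[
3t_i+2a_i+b_i=n_i,\qquad p_i\ge\pi_i,\qquad b_i\ge h_i(p_i).
\]
The last condition consists of three linear inequalities. A partition into triangles gives a solution.

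Conversely, take a solution minimizing $\sum_it_i$, and suppose $b_i>h_i(p_i)$. Then $b_i\ge1$ and $t_i=b_i-(2p_i-n_i)\ge1$. Decrease $t_i$ by one and make one of the following changes.
\begin{itemize}
\item If some $z_{\{i,j,l\}}$ is positive, decrease it by one and increase $y_{ij}$ and $y_{il}$ by one.
\item Otherwise some $y_{ji}$ is positive. Decrease it by one and increase $y_{ij}$ by two.
\end{itemize}
All equations are preserved, $p_i$ is unchanged, and $b_i$ drops by one. In the first case nothing changes for $j$ and $l$. In the second, $p_j$ grows by one and $b_j$ by two, while $h_j(p_j)$ grows by at most two. This contradicts minimality.

Hence $b_i=h_i(p_i)$ for all $i$. By Lemma~\ref{lem:convex}, $G_i$ has a tiling with $p_i$ pieces and $b_i$ singletons. This tiling must have $t_i$ triangles and $a_i$ edges. Joining edges and singletons as $y$ and $z$ prescribe gives a partition into triangles. The lemma follows from Proposition~\ref{pro:ilp}.
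\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:tri}]
We compute the records along a substitution expression, and only $\pi$ needs attention. For $G=Q(G_1,\dots,G_k)$, it is the least $p\ge n/3$ such that the complete join of $G$ and $K_{3p-n}$ has a partition into triangles. This join is a substitution with at most $k+1$ operands, and the record of a clique is known. So Lemma~\ref{lem:triilp} finds $\pi$. The input graph is a yes-instance exactly when $\pi=n/3$.
\end{proof}

\section{Conclusion}

For modular-width, and for its common generalization with treewidth, three of the four standard problems lost to clique-width are FPT, and the fourth is W[1]-hard. We found two separate reasons for tractability. The tables may be convex, as for triangles. Alternatively, the interaction between the children may be reducible to a pseudoforest, and then the shape of the tables is irrelevant. The hardness proofs combine arbitrary tables with an interaction that has no such reduction.

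Several questions remain. Is \textsc{Partition into Triangles} FPT for hybrid-width? Is it FPT for modular-width to find a largest set of disjoint triangles? Lemma~\ref{lem:convex} does not apply to this packing problem, because an uncovered vertex need not have outside neighbors to trade with. The complexity of \textsc{Densest $k$-Subgraph} for modular-width, raised in~\cite{MS}, is also not settled by our reductions.

\begin{thebibliography}{99}\small
\bibitem{Behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32, 1946.
\bibitem{BJRS} V.~Bla\v zej, S.~Jana, M.~S. Ramanujan, and P.~Strulo. Bridging treewidth and clique-width via cograph-modular-treewidth. In \emph{IPEC 2025}, LIPIcs 358, article 18.
\bibitem{Bod} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.}, 25(6), 1996.
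\bibitem{BK} N.~Bojikian and S.~Kratsch. Tight bounds for clique-packing parameterized by clique-width. In \emph{ESA 2026}, LIPIcs 388, article 115. arXiv:2606.31873.
\bibitem{CHP} G.~Cornu\'ejols, D.~Hartvigsen, and W.~Pulleyblank. Packing subgraphs in a graph. \emph{Oper. Res. Lett.}, 1(4), 1982.
\bibitem{CMR} B.~Courcelle, J.~A. Makowsky, and U.~Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. \emph{Theory Comput. Syst.}, 33(2), 2000.
\bibitem{Cun} W.~H. Cunningham. Decomposition of directed graphs. \emph{SIAM J. Algebraic Discrete Methods}, 3(2), 1982.
\bibitem{book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{EGHK} E.~Eiben, R.~Ganian, T.~Hamm, and O.~Kwon. Measuring what matters: A hybrid approach to dynamic programming with treewidth. arXiv:1908.10132.
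\bibitem{FGLS10} F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov, and S.~Saurabh. Intractability of clique-width parameterizations. \emph{SIAM J. Comput.}, 39(5), 2010.
\bibitem{FGLS14} F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov, and S.~Saurabh. Almost optimal lower bounds for problems parameterized by clique-width. \emph{SIAM J. Comput.}, 43(5), 2014.
\bibitem{GLO} J.~Gajarsk\'y, M.~Lampis, and S.~Ordyniak. Parameterized algorithms for modular-width. In \emph{IPEC 2013}, LNCS 8246, pages 163--176. arXiv:1308.2858.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GKSSY} G.~Gutin, E.~J. Kim, A.~Soleimanfallah, S.~Szeider, and A.~Yeo. Parameterized complexity results for general factors in bipartite graphs with an application to constraint programming. \emph{Algorithmica}, 64(1), 2012.
\bibitem{HK} P.~Hell and D.~G. Kirkpatrick. Packings by cliques and by finite families of graphs. \emph{Discrete Math.}, 49, 1984.
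\bibitem{Knop} D.~Knop. Partitioning graphs into induced subgraphs. arXiv:1508.04725.
\bibitem{Lenstra} H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.}, 8(4), 1983.
\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.
\bibitem{Mak} J.~A. Makowsky. Algorithmic uses of the Feferman--Vaught theorem. \emph{Ann. Pure Appl. Logic}, 126, 2004.
\bibitem{MS} Y.~Mizutani and B.~D. Sullivan. Improved parameterized complexity of happy set problems. arXiv:2207.06623.
\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B}, 96(4), 2006.
\bibitem{ST} S.~H. S\ae ther and J.~A. Telle. Between treewidth and clique-width. \emph{Algorithmica}, 75(1), 2016. arXiv:1404.7758.
\bibitem{TCHP} M.~Tedder, D.~G. Corneil, M.~Habib, and C.~Paul. Simpler linear-time modular decomposition via recursive factorizing permutations. In \emph{ICALP 2008}, LNCS 5125.
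\bibitem{Vat} M.~Vatshelle. \emph{New Width Parameters of Graphs}. PhD thesis, University of Bergen, 2012.
\bibitem{YG} M.~Yannakakis and F.~Gavril. Edge dominating sets in graphs. \emph{SIAM J. Appl. Math.}, 38(3), 1980.
\end{thebibliography}

\end{document}
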